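\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{definition}{\bf Definition}
\newtheorem{remark}{\bf Remark}
\def\mv{{\mathcal V}}\def\md{{\mathcal D}}\def\ms{{\mathcal S}}
\def\mw{{\mathcal W}}\def\mr{{\mathcal R}}\def\mt{{\mathcal T}}
\def\mo{{\mathcal O}}\def\mf{{\mathcal F}}\def\mg{{\mathcal G}}
\def\mh{{\mathcal H}}\def\me{{\mathcal E}}\def\mi{{\mathcal I}}
\def\mk{{\mathcal K}}
\def\hY{\hat Y}\def\hy{\hat y}\def\tY{\tilde Y}
\def\uu{\mathbf u}\def\ux{\mathbf x}\def\uy{\mathbf y}
\def\uhy{\hat{\mathbf y}}\def\uty{\tilde{\mathbf y}}
\def\EE{\mathbb E}\def\PP{\mathbb P}\def\ZZ{\mathbb Z}\def\one{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\avg}{avg}

\begin{document}
\title{The Optimal Overhead of Slepian-Wolf Coding Over Cooperative Relay Networks}
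\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yassaee and Aref gave a cut-type condition under which $n$ samples of correlated sources can be multicast over a discrete memoryless relay network in $n+o(n)$ channel uses. We weaken the condition and determine the best possible order of the $o(n)$ term. The inequalities need not be strict, and the channel inputs and compressions may depend on the local sources. Under this condition, $n+O(\sqrt{n\log(n/\epsilon)})$ channel uses achieve error probability $\epsilon$, uniformly for $2^{-n}\le\epsilon\le1/2$. With deterministic compressions, $n+O(\sqrt{n\log(1/\epsilon)})$ uses suffice. The general bound is tight throughout this range of $\epsilon$, so the familiar second-order term $O(\sqrt n)$ cannot always be attained. Indeed, we exhibit a three-node relay channel that meets the condition with equality and for which the least number of channel uses, over all codes and at any fixed error probability in $(0,1)$, is $n+\frac12\sqrt{n\log_2n}+O(\sqrt n)$.
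\end{abstract}

\section{Introduction}
Suppose that several sensors have each recorded $n$ samples of a physical process, and that some nodes of a network need all of the records. Every node may transmit, listen and relay. First-order coding theorems give conditions under which about $n$ uses of the network are enough. Relaying takes time, however, because a node has to hear a stretch of signal before it can describe it efficiently. This leads to the following problem:

\emph{When the sources only just fit through the cuts of the network, how many channel uses beyond $n$ are needed to deliver them to every destination with error probability $\epsilon$?}

We call this number the \emph{overhead}.

Slepian-Wolf coding has been studied over multiple access channels \cite{ces}, broadcast channels \cite{tuncel} and networks of links \cite{ho,han}. For a general discrete memoryless network, Yassaee and Aref \cite[Theorem 2]{ya} used compress-and-forward \cite{ceg} to obtain a sufficient condition with one inequality per cut. For independent messages it is the noisy network coding bound of Lim, Kim, El Gamal and Chung \cite{nnc}, which extends the results of \cite{adt}. Later work enlarged the first-order region by letting relays decode \cite{hk,lc}. These results are asymptotic, and the conclusion of \cite{ya} is that the overhead is $o(n)$. As a rough guide, a scheme that decodes blocks of length $m$ one at a time spends order $m$ uses on delay and order $\sqrt m$ uses per block on fluctuations. The total is of order at least $n^{2/3}$.

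For point-to-point channels and for Slepian-Wolf coding without a network, the second-order term is of order $\sqrt n$ \cite{ppv,tk}. Less is known about relays. The one-shot bounds of Liu and Li \cite{ll} apply when each node acts once, after its whole observation is available; as those authors note, this excludes the causal relay channel and noisy network coding. The oblivious relay of \cite{lal} also acts once. Fong and Tan proved strong converses for some multicast networks \cite{ft1} and bounded the second-order term of the Gaussian degraded relay channel \cite{ft2}. We know of no earlier second-order version of the theorems in \cite{ya,nnc}.

In this paper, we first prove that the overhead is $O(\sqrt{n\log(n/\epsilon)})$ under a condition strictly weaker than that of \cite{ya}. Each node compresses at a variable rate and maps its entire history to its next codeword. Each destination pools the evidence of all blocks, so that fluctuations are paid for only once. It is natural to hope that the $\log n$ can be removed. We show that it can when the compressions are deterministic, but not in general: for an explicit relay channel, the optimal overhead is $\frac12\sqrt{n\log n}+O(\sqrt n)$. The converse holds for arbitrary codes and assumes no block structure. Our optimality claims concern the overhead. We do not claim that the first-order condition is necessary, or that it contains the schemes in which relays decode.

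Several ingredients are borrowed. Source-dependent inputs are due to Cover, El Gamal and Salehi \cite{ces}. Sorting errors by the set of nodes that can distinguish them follows \cite{adt}, and decoding across blocks without resolving the compression indices follows \cite{nnc}. We simulate test channels by types as in \cite{bsst}, weight an index by its reciprocal as in \cite{ll}, and end with a multihop phase as in \cite{hk}. The relay channel combines erasure quantization \cite{my} with decoder side information in the spirit of \cite{or}. A redundancy of $\frac12\log m$ bits per block is familiar in lossy compression and channel simulation \cite{zyw,fsw}. The first step of our converse uses the smoothing method of Liu, van Handel and Verd\'u \cite{lhv}.

Section \ref{sec:2} collects notation, tools and the model. Section \ref{sec:3} proves the general coding theorem. Section \ref{sec:4} solves the relay channel and deduces that the overhead is optimal. Section \ref{sec:5} concludes.

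\section{Preliminaries and Definitions}\label{sec:2}
\subsection{Notation}
All alphabets are finite, $\log$ has base $2$, and $[t]=\{1,\dots,t\}$. We write $X^t=(X_1,\dots,X_t)$ and $X_\ms=(X_v:v\in\ms)$. Boldface letters are words that occupy one block. A single-letter p.m.f.\ applied to words means the product over their letters. A p.m.f.\ on words applied to some of the coordinates means the marginal on those coordinates. The symbol $*$ is an erasure.

\subsection{Inequalities on Product Spaces}
We use three known inequalities.

\emph{(P1) Logarithmic Sobolev inequality} \cite[Theorem A.1 and Lemma 3.2]{dsc}. Let $Y_1,\dots,Y_m$ be independent, with every atom of probability at least $1/16$. Every real function $\phi$ of $Y^m$ satisfies
\[
\EE\big[\phi^2\ln(\phi^2/\EE\phi^2)\big]\le4\sum_{t=1}^m\EE\Var_t\phi,
\]
where $\Var_t$ is the variance over coordinate $t$ with the others fixed.

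\emph{(P2) Hypercontractivity} \cite{ag}. Let $(Y_t,E_t)$ be i.i.d.\ copies of a pair whose support, viewed as a bipartite graph, is connected. There is $\beta\in(0,1]$ such that, for every $m$ and every set $\me$,
\[
\EE\big[\PP(E^m\in\me\,|\,Y^m)^2\big]\le\PP(E^m\in\me)^{1+\beta}.
\]

\emph{(P3) Reverse hypercontractivity} \cite{mos,lhv}. On a product probability space, let $T_\theta f$ be the mean of $f$ after each coordinate is independently resampled with probability $\theta\in(0,1]$. If $0\le f\le1$, then
\[
\EE\log T_\theta f\ge\theta^{-1}\log\EE f^\theta\ge\theta^{-1}\log\EE f.
\]

We also need the following improvement of Markov's inequality.

\begin{lemma}\label{le:weak}
Let $Z^m$ be uniform on $\ZZ_8^m$, and obtain $Y^m$ by erasing each coordinate independently with probability $1/2$. Let $\Phi(Z^m)\ge0$ have positive mean and put $\Lambda=\EE[\Phi|Y^m]$. For every $\alpha>1$,
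\[
\PP[\Lambda\ge\alpha\,\EE\Lambda]\le\frac{200\sqrt m}{\alpha\log\alpha}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:1}.
\end{IEEEproof}
Lemma \ref{le:weak} is a dimension-dependent erasure analogue of Talagrand's convolution conjecture \cite{tal}. See \cite{el,chen,lgf} for the dimension-free Gaussian and Boolean results, which we do not use.

\subsection{System Model}
The network has nodes $\mv=[V]$, destinations $\md\subseteq\mv$ and a memoryless channel $p(y_\mv|x_\mv)$. The source $U_\mv^n$ is i.i.d.\ with law $p(u_\mv)$. Node $v$ observes $U_v^n$, which is constant if $v$ has no source.

\begin{definition}
An $(n,r)$ code has encoders $X_{v,t}=f_{v,t}(U_v^n,Y_v^{t-1})$ for $t\in[r]$, and a decoder at each $d\in\md$ that estimates $U_\mv^n$ from $(U_d^n,Y_d^r)$. An error occurs if some estimate is wrong. We denote by $r^*(n,\epsilon)$ the least $r$ for which an $(n,r)$ code has error probability at most $\epsilon$.
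\end{definition}
This is the model of \cite{ya}, and the overhead is $r^*(n,\epsilon)-n$. Shared randomness may be used in a construction, since it can be fixed afterwards without increasing the error probability.

\section{Sufficient Conditions and Overhead for Multicasting Over Cooperative Networks}\label{sec:3}
Consider a joint p.m.f.\ of the form
\begin{equation}\label{eq:dist}
p(q)\,p(u_\mv)\Big[\prod_{v\in\mv}p(x_v|u_v,q)\,p(\hy_v|u_v,x_v,y_v,q)\Big]p(y_\mv|x_\mv).
\end{equation}
When a destination $d$ is under discussion, put $\tY_d=Y_d$ and $\tY_v=\hY_v$ for $v\ne d$.

\begin{theorem}\label{thm:main}
Suppose that some p.m.f.\ \eqref{eq:dist} satisfies
\begin{equation}\label{eq:cond}
H(U_\ms|U_{\ms^C})\le I(X_\mw;\tY_{\mw^C}|U_{\ms^C}X_{\mw^C}Q)-I(Y_\mw;\hY_\mw|U_\mv X_\mv\tY_{\mw^C}Q)
\end{equation}
for all $d\in\md$ and all $\ms\subseteq\mw\subseteq\mv\setminus\{d\}$ with $H(U_\ms|U_{\ms^C})>0$. Then there is a constant $C$ such that, for all $n\ge2$ and $2^{-n}\le\epsilon\le1/2$,
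\begin{equation}\label{eq:general}
r^*(n,\epsilon)\le n+C\sqrt{n\log(n/\epsilon)}.
\end{equation}
If each $\hY_v$ is a function of $(U_v,X_v,Y_v,Q)$, then in the same range
\begin{equation}\label{eq:det}
r^*(n,\epsilon)\le n+C\sqrt{n\log(1/\epsilon)}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 2 of \cite{ya} assumes strict inequalities and takes $(X_\mv,Y_\mv,\hY_\mv,Q)$ independent of $U_\mv$. It follows from \eqref{eq:general} with $\epsilon=1/n$. Our hypothesis is strictly weaker even than the closure of that one, as the example of \cite{ces} shows. Let $Y_3=X_1+X_2$ with inputs in $\{0,1\}$, and let $(U_1,U_2)$ be uniform on $\{00,01,11\}$. Condition \eqref{eq:cond} holds with $X_v=U_v$ and constant $\hY_v$, whereas independent inputs carry at most $3/2<\log3$ bits.
\end{remark}

\begin{remark}
The results of \cite{ya} on deterministic, semi-deterministic, Aref and linear finite-field networks, including the state-dependent versions, all use $\hY_v=Y_v$. The bound \eqref{eq:det} therefore applies to each of them.
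\end{remark}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
In this section, constants depend only on the network and on \eqref{eq:dist}. Let $\Delta=\sqrt{n\log(n/\epsilon)}$ in the general case and $\Delta=\sqrt{n\log(1/\epsilon)}$ in the deterministic case. In both cases $\log(1/\epsilon)\le\Delta$. The code has two phases, supplied by the next two lemmas.

\begin{lemma}\label{le:list}
There is a random code that uses the network $n$ times, after which each destination forms a list of source sequences of positive probability. For each destination, except with probability $\epsilon/(2V)$, the list contains $U_\mv^n$ and has at most $2^{c\Delta}$ entries, where $c$ is a constant.
\end{lemma}

\begin{lemma}\label{le:hop}
For each $d\in\md$ there is a set $\mr_d\ni d$ with $H(U_\mv|U_{\mr_d})=0$ and the following property. For every $l\ge1$, each node of $\mr_d$ can deliver any $l$-bit string to $d$ in $O(l)$ channel uses, with error probability at most $2^{-l}$.
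\end{lemma}

Lemma \ref{le:list} is proved in Subsections \ref{sub:a} and \ref{sub:b}, and Lemma \ref{le:hop} in Appendix \ref{app:2}. Run the code of Lemma \ref{le:list} and put $l=\lceil c\Delta+\log(2V(V+1)/\epsilon)\rceil$. Then, for each $d$ in turn, let every $v\in\mr_d$ deliver an independent random $l$-bit hash of $U_v^n$. This takes $O(\Delta)$ uses. Since $H(U_\mv|U_{\mr_d})=0$, a wrong list entry differs from the truth at a node of $\mr_d$, so it matches all hashes with probability at most $2^{-l}$. The error probability at $d$ is at most $\epsilon/(2V)+V2^{-l}+2^{c\Delta-l}\le\epsilon/V$.
\end{IEEEproof}

\subsection{List decoding across blocks (Proof of Lemma \ref{le:list})}\label{sub:a}
Let $m=\lceil\sqrt{n\log n}\rceil$, and split $[n]$ into $B=\lceil n/m\rceil$ consecutive blocks of length at most $m$. Both $m$ and $B\log n$ are $O(\Delta)$. All nodes share an i.i.d.\ sequence $Q^n$. Every p.m.f.\ below is conditioned on it, although we do not display this.

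\subsubsection*{Codebook generation at node $v$}
A \emph{history} for block $b$ is a tuple $h=(u_v^n,k_1,\dots,k_{b-1})$ with positive integers $k_i$. Let $\uu_v$ be the part of $u_v^n$ in block $b$. Independently for each node and history, draw a \emph{book}. It consists of one input word $\ux_v(h)\sim p(\ux_v|\uu_v)$ and, given this word, i.i.d.\ words $\uhy_v(h,k)\sim p(\uhy_v|\uu_v,\ux_v(h))$ for $k=1,2,\dots$.

\subsubsection*{Encoding at node $v$}
In block $b$ the node has history $h=(U_v^n,K_{v,1},\dots,K_{v,b-1})$. It sends $\ux_v=\ux_v(h)$ and receives $\uy_v$. It then draws a trial word from $p(\uhy_v|\uu_v,\ux_v,\uy_v)$. Let $\mk$ be the class of words that have the same joint type with $(\mathbf q,\uu_v,\ux_v,\uy_v)$ as the trial word. The index $K_{v,b}$ is the least $k$ with $\uhy_v(h,k)\in\mk$, and the selected word is $\uhy_v=\uhy_v(h,K_{v,b})$.

Both $p(\cdot|\uu_v,\ux_v)$ and $p(\cdot|\uu_v,\ux_v,\uy_v)$ are constant on $\mk$. Hence the selected word is uniform on $\mk$ and has the same conditional law as the trial word. Each block uses fresh books, so the letters $(Q,U_\mv,X_\mv,Y_\mv,\hY_\mv)$ of the actual transmission are i.i.d.\ with law \eqref{eq:dist}.

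Given $\mk$, the index is geometric with mean $1/p(\mk|\uu_v,\ux_v)\le2^{O(m)}$. Put $\eta=\epsilon/(8V)$. By Markov's inequality there is $K_{\max}=2^{O(n)}$ such that all indices are at most $K_{\max}$, except with probability $\eta$. Define
\begin{equation}\label{eq:N}
N_{v,b}=K_{v,b}\,\frac{p(\uhy_v|\uu_v,\ux_v)}{p(\uhy_v|\uu_v,\ux_v,\uy_v)}
=K_{v,b}\,\frac{p(\mk|\uu_v,\ux_v)}{p(\mk|\uu_v,\ux_v,\uy_v)}.
\end{equation}
Condition on the sources, the earlier blocks, and the inputs and outputs of block $b$. The variables $N_{v,b}$, $v\in\mv$, are then independent, and each possible class contributes $1$ to the mean of $N_{v,b}$. There are $(m+1)^{O(1)}$ classes. So for every fixed set $\mi$ of pairs,
\begin{equation}\label{eq:EN}
\EE\prod_{(v,b)\in\mi}N_{v,b}\le(m+1)^{O(B)}=2^{O(\Delta)}.
\end{equation}

\subsubsection*{Decoding at node $d$}
A \emph{candidate} $(u',k')$ consists of a source sequence $u'$ of positive probability with $u'_d=U_d^n$, and indices $k'_{v,b}\le K_{\max}$ for $v\ne d$ and $b\in[B]$. Through the books it determines, in each block, an input word $\ux'_v$ and a compressed word $\uty'_v$ for every $v\ne d$. For $v=d$, let these be the actual input and output of $d$.

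A \emph{pattern} is a vector $\tau=(\tau_v)_{v\ne d}$ with entries in $\{0,\dots,B+1\}$ such that $\ms=\{v:\tau_v=0\}$ has $H(U_\ms|U_{\ms^C})>0$. There are at most $(B+2)^V$ patterns. Put
\[
\mw_b=\{v\ne d:\tau_v<b\},\qquad \mi_\tau=\{(v,b):v\ne d,\ b\in[B],\ b\ge\tau_v\}.
\]
Call block $b$ \emph{regular} if no $\tau_v$ equals $b$. All but at most $V$ blocks are regular. The score of a candidate is
\begin{equation}\label{eq:score}
\Psi_\tau=p(u'_\ms|u'_{\ms^C})\prod_{b\text{ regular}}
\frac{p(\uty'_\mv|\uu'_\mv,\ux'_\mv)}{p(\uty'_{\mw_b^C}|\uu'_{\ms^C},\ux'_{\mw_b^C})\prod_{v\in\mw_b}p(\uty'_v|\uu'_v,\ux'_v)}
\prod_{(v,b)\in\mi_\tau}\frac1{k'_{v,b}},
\end{equation}
where the words in factor $b$ are those of block $b$, and $0/0=0$. The destination lists $u'$ if some candidate $(u',k')$ has $\Psi_\tau\ge2^{-\ell}$ for every pattern $\tau$. The threshold $\ell=O(\Delta)$ is chosen below.

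\subsubsection*{Error probability analysis}
We begin with the true candidate. Let $\imath_t(\ms,\mw)$ be the value at time $t$ of
\[
\log\frac{p(U_\ms|U_{\ms^C})\,p(\tY_\mv|U_\mv,X_\mv)}{p(\tY_{\mw^C}|U_{\ms^C},X_{\mw^C})\prod_{v\in\mw}p(\hY_v|U_v,X_v,Y_v)}.
\]
These variables are bounded and independent over time. By \eqref{eq:dist},
\begin{align*}
H(\tY_{\mw^C}|U_{\ms^C}X_{\mw^C}Q)-H(\tY_{\mw^C}|U_\mv X_\mv Q)&=I(X_\mw;\tY_{\mw^C}|U_{\ms^C}X_{\mw^C}Q),\\
H(\hY_\mw|U_\mv X_\mv\tY_{\mw^C}Q)-\sum_{v\in\mw}H(\hY_v|U_vX_vY_vQ)&=I(Y_\mw;\hY_\mw|U_\mv X_\mv\tY_{\mw^C}Q).
\end{align*}
Thus $\EE\imath_t(\ms,\mw)$ is the right side of \eqref{eq:cond} minus its left side, which is nonnegative. In a regular block, $(v,b)\in\mi_\tau$ exactly when $v\in\mw_b$. Substituting \eqref{eq:N} into \eqref{eq:score} therefore gives
\begin{equation}\label{eq:true}
\log\Psi_\tau\ge\sum_{t=1}^n\imath_t(\ms,\mw_{b(t)})-\sum_{(v,b)\in\mi_\tau}\log N_{v,b}-O(m),
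\end{equation}
where $b(t)$ is the block containing $t$ and the last term covers the irregular blocks. Apply Hoeffding's inequality to the first sum, and Markov's inequality with \eqref{eq:EN} to the second, each with failure probability $\eta(B+2)^{-V}$. For a suitable $\ell=O(\Delta)$, the true sequence is then listed except with probability $3\eta$.

To count wrong entries, condition on the actual transmission: $Q^n$, the sources, the outputs, the indices, and the books of the histories that occurred. The other books were never consulted and keep their original law. Assign a pattern to each candidate with $u'\ne U_\mv^n$ as follows. Put $\tau_v=0$ if $u'_v\ne U_v^n$. Otherwise let $\tau_v$ be the first $b$ with $k'_{v,b}\ne K_{v,b}$, or $B+1$ if there is none. Here $H(U_\ms|U_{\ms^C})>0$, because two distinct sequences of positive probability agree outside $\ms$.

Fix a candidate with assigned pattern $\tau$. In a regular block $b$, the nodes outside $\mw_b$ have their true words. The nodes in $\mw_b$ have false histories, so their words come from unused books, which are independent over nodes and blocks. Averaging over these words bounds the mean of factor $b$ in \eqref{eq:score} by
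\begin{equation}\label{eq:ratio}
\frac{p(\uty_{\mw_b^C}|\uu'_\ms,\uu_{\ms^C},\ux_{\mw_b^C})}{p(\uty_{\mw_b^C}|\uu_{\ms^C},\ux_{\mw_b^C})},
\end{equation}
where unprimed words are the true ones. Since $\mw_b^C\subseteq\ms^C$, we have $p(\uu'_\ms|\uu_{\ms^C})=p(\uu'_\ms|\uu_{\ms^C},\ux_{\mw_b^C})$. So \eqref{eq:ratio} averages to $1$ against $p(\uu'_\ms|\uu_{\ms^C})$. The indices outside $\mi_\tau$ equal the true indices. Hence the expected sum of $\Psi_\tau$ over the candidates assigned to $\tau$ is at most
\[
\Big(\sum_{k\le K_{\max}}\frac1k\Big)^{VB}=2^{O(B\log n)}.
\]
The expected number of wrong list entries is thus at most $(B+2)^V2^{\ell+O(B\log n)}=2^{O(\Delta)}$. By Markov's inequality the list has at most $2^{O(\Delta)}$ entries, except with probability $\eta$. The four exceptional probabilities add up to $\epsilon/(2V)$. This proves the general case. \hfill$\square$

\subsection{Deterministic compressions}\label{sub:b}
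Now take $m=1$ and $B=n$. Let the index $k$ range over the alphabet of $\hY_v$, put $\uhy_v(h,k)=k$, and let $K_{v,b}$ be the value of $\hY_v$ at time $b$. Delete the factors $p(\uty'_v|\uu'_v,\ux'_v)$ and $1/k'_{v,b}$ from \eqref{eq:score}.

For wrong candidates, average the factor of a regular block over the fresh inputs and then sum over $(k'_{v,b})_{v\in\mw_b}$. This again gives \eqref{eq:ratio}. The free indices of the irregular blocks have $O(1)$ possible values. The expected number of wrong entries is therefore $O(n^V2^\ell)$.

For the true candidate, \eqref{eq:true} becomes $\log\Psi_\tau\ge\sum_t\imath_t(\ms,\mw_t)-O(1)$. The times split into at most $V$ intervals on which $\mw_t$ is constant. So, simultaneously for all patterns,
\[
\log\Psi_\tau\ge-2V\max_{\ms,\mw}\max_{j\le n}\Big|\sum_{t\le j}\big(\imath_t(\ms,\mw)-\EE\imath_t(\ms,\mw)\big)\Big|-O(1).
\]
By the maximal form of Hoeffding's inequality, the right side is at least $-O(\sqrt{n\log(1/\epsilon)})$ except with probability $\eta$. Choose $\ell$ accordingly and apply Markov's inequality to the list size as before. This completes the proof of Lemma \ref{le:list}. \hfill$\square$

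\section{Optimality of the Overhead}\label{sec:4}
\begin{definition}\label{def:ch}
The \emph{masked erasure relay channel} has a source node $1$ with no channel output, a relay $2$, and a destination $3$ with no channel input. The only source is a uniform bit $U_1$. The inputs are $X_1\in\ZZ_8$ and $X_2\in[4]$. At each use the channel draws independent uniform variables $A\in\{0,1,2\}$ and $Z\in\ZZ_8$, and produces
\[
Y_2=\begin{cases}Z,&A\ge1,\\ *,&A=0,\end{cases}\qquad
Y_3=\begin{cases}(X_2,X_1+Z),&A=2,\\ (X_2,*),&A\le1.\end{cases}
\]
\end{definition}

This channel meets \eqref{eq:cond} with equality, for a distribution of the kind allowed in \cite{ya}. Take independent uniform inputs. Let $\hY_2=Y_2$ if $Y_2\ne*$, and let $\hY_2$ be a fresh uniform element of $\ZZ_8$ otherwise. The cuts $\{1\}$ and $\{1,2\}$ have the values
\begin{align*}
I(X_1;\hY_2Y_3|X_2)&=\tfrac13\cdot3=1,\\
I(X_1X_2;Y_3)-I(Y_2;\hY_2|X_1X_2Y_3)&=2-\tfrac23\cdot\tfrac32=1,
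\end{align*}
and $H(U_1)=1$.

\begin{theorem}\label{thm:sharp}
For the masked erasure relay channel and every fixed $\epsilon\in(0,1)$,
\[
r^*(n,\epsilon)=n+\tfrac12\sqrt{n\log n}+O(\sqrt n).
\]
\end{theorem}

\begin{corollary}\label{cor}
For this channel and all large $n$,
\[
r^*(n,\epsilon)-n=\Theta\big(\sqrt{n\log(n/\epsilon)}\big)\quad\text{uniformly for }2^{-n}\le\epsilon\le1/2.
\]
Thus \eqref{eq:general} has the optimal order throughout its range.
\end{corollary}
\begin{IEEEproof}
Let $r=r^*(n,\epsilon)$. Theorem \ref{thm:main} gives the upper bound, and in particular $r=O(n)$. Theorem \ref{thm:sharp} with error probability $1/2$ gives $r-n\ge\frac14\sqrt{n\log n}$. Put $b=\lfloor(n-1)/3\rfloor$. If $A_t=2$ at exactly $b$ times, then even a decoder that knows $(A^r,Z^r)$ succeeds with probability at most $8^b2^{-n}\le1/2$. The standard lower bound on the probability of a type, together with $D\le(\log e)\chi^2$, gives
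\[
\epsilon\ge\frac{2^{-rD(b/r\|1/3)}}{2(r+1)}\ge\frac{2^{-(r-n+3)^2/n}}{2(r+1)}.
\]
Hence $n\log(n/\epsilon)\le(r-n+3)^2+O(n\log n)=O((r-n)^2)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:sharp}]
From now on, constants depend only on $\epsilon$. The upper bound is proved in Subsection \ref{sub:dir}. For the lower bound, fix an $(n,r)$ code with error probability at most $\epsilon$. Write $Y_t$ for the relay's output at time $t$, and $M\in[4]^r$ for its input sequence. The prefix $M^t$ is a function of $Y^t$. Put
\[
\mo=\{t\le r:A_t\ge1\},\qquad\mo_t=\mo\cap[t],\qquad\mt=\{t\le r:A_t=2\}.
\]
Let $E_t=Z_t$ for $t\in\mt$ and $E_t=*$ otherwise. We identify $Y^r$ with $(\mo,Z_\mo)$ and $E^r$ with $(\mt,Z_\mt)$. Given $Y^r$, the set $\mt$ is a uniformly random subset of $\mo$.

Let $\delta=(1-\epsilon)/3$ and $a=\sqrt{2r/\delta}$. Call $Y^r$ \emph{balanced} if $\big|3|\mo_t|-2t\big|\le a$ for all $t\le r$. By Kolmogorov's inequality this has probability at least $1-\delta$.

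The destination needs the mask $Z$ only on $\mt$. The relay does not know $\mt$, and the first lemma shows that it must in effect describe the mask on all of $\mo$.

\begin{lemma}\label{le:pred}
There are strictly positive p.m.f.s $\rho_{\mu,T}$ on $\ZZ_8^r$, indexed by $\mu\in[4]^r$ and $T\subseteq[r]$, and a number $L\ge0$ with $L=2(r-n)+O(\sqrt r)$, such that
\[
\PP\big[Y^r\text{ balanced},\ \rho_{M,\mt}(Z_\mo)\ge2^{-L-1}\big]\ge\frac\delta{L+1}.
\]
\end{lemma}

The second lemma limits how well a causal relay can do this.

\begin{lemma}\label{le:causal}
There is a constant $c$ such that, for all large $r$, every relay encoder and all strictly positive p.m.f.s $\rho_{\mu,T}$,
\[
\PP\big[Y^r\text{ balanced},\ \rho_{M,\mt}(Z_\mo)\ge2^{-\sqrt{r\log r}+c\sqrt r}\big]\le r^{-2}.
\]
\end{lemma}

These are proved in Subsections \ref{sub:pred} and \ref{sub:causal}. Since $L\ge0$, $r$ is large when $n$ is. Since $L=O(r)$, we then have $\delta/(L+1)>r^{-2}$. The two lemmas force $L+1>\sqrt{r\log r}-c\sqrt r$, that is, $r-n\ge\frac12\sqrt{r\log r}-c'\sqrt r$ for a constant $c'$. The right side is positive and increasing for large $r$. So $r\ge n$, and we may replace $r$ by $n$ on the right.
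\end{IEEEproof}

\subsection{Blocks of growing length}\label{sub:dir}
Node $1$ uses a uniformly random code of length $N$ over $\ZZ_8$. If the destination learns $Z_t$ for all $t\le N$ with $A_t=2$, it sees an erasure channel of capacity $1$. Its error probability is then at most $\EE\min\{1,2^n8^{-|\mt\cap[N]|}\}$. By Chebyshev's inequality this is at most $\epsilon/3$ for some $N=n+O(\sqrt n)$.

Let $g=\lceil\frac18\log n+2\log\log n\rceil$. The relay splits $[N]$ into $k$ blocks of lengths $g,2g,3g,\dots$, with the last one truncated. Since $gk(k-1)/2<N$,
\begin{equation}\label{eq:kg}
(k+1)g\le\sqrt{2Ng}+2g=\tfrac12\sqrt{n\log n}+O(\sqrt n).
\end{equation}
Let block $i$ end at time $t_i$, with $t_0=0$, and let it contain $b_i$ unerased relay outputs. Its description has two fields.
\begin{enumerate}
\item The first gives $b_i$, provided that $b_i$ is within $n^{1/4}\log n$ of its mean. It has a fixed length of $\frac14\log n+\log\log n+O(1)$ bits. By Hoeffding's inequality and \eqref{eq:kg}, it fails with probability at most $2\exp(-2\log^{3/2}n)$ for large $n$.
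\item The second gives, in $3b_i+\lceil2\log\log n\rceil$ bits, the index of the first word in a shared i.i.d.\ uniform list that agrees with the $b_i$ unerased outputs. It fails with probability at most $\exp(-\log^2n)$.
\end{enumerate}
For large $n$, no field fails except with probability $\epsilon/3$, and description $i$ takes at most $\frac32b_i+g$ channel uses.

The relay starts each description as soon as its block has ended and the previous description has been sent. The destination can compute these starting times from the first fields. By Kolmogorov's inequality, except with probability $\epsilon/3$, we have $\sum_{j\ge i}\frac32b_j\le N-t_{i-1}+O(\sqrt n)$ for all $i$. The last description then ends by time
\[
\max_i\Big[t_i+\sum_{j\ge i}\big(\tfrac32b_j+g\big)\Big]\le N+\max_i\big[ig+(k-i+1)g\big]+O(\sqrt n).
\]
By \eqref{eq:kg} this is at most $n+\frac12\sqrt{n\log n}+O(\sqrt n)$, and we stop the code at that deadline. \hfill$\square$

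\subsection{From a decoder to a description of the mask (Proof of Lemma \ref{le:pred})}\label{sub:pred}
Let $f_\mu(T,z_T)$ be the fraction of source words that are decoded correctly when $M=\mu$ and $E^r=(T,z_T)$. For fixed $\mu$ and $T$ the destination has $8^{|T|}$ possible outputs. Each is decoded to one source word, and arises from that word under exactly one mask $z_T$. Hence
\begin{equation}\label{eq:count}
8^{-|T|}\sum_{z_T}f_\mu(T,z_T)=2^{-n}.
\end{equation}
Call $y$ \emph{good} if it is balanced and $\EE[f_M(E^r)|Y^r=y]\ge\delta$. Since $\EE f_M(E^r)\ge3\delta$, the second requirement has probability at least $2\delta$. So $Y^r$ is good with probability at least $\delta$.

Put $\theta=r^{-1/2}$. For $e\in(\ZZ_8\cup\{*\})^r$ define
\[
\bar f_\mu(e)=\sum_{e'}f_\mu(e')\prod_{t=1}^r\big((1-\theta)\one[e'_t=e_t]+\theta\big)>0.
\]
Given $Y^r=y$, the sequence $E^r$ has a product law, and $\bar f_\mu\ge T_\theta f_\mu$ for that law. By (P3), every good $y$ satisfies
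\begin{equation}\label{eq:smooth}
\EE[\log\bar f_M(E^r)\,|\,Y^r=y]\ge-\sqrt r\log(1/\delta).
\end{equation}
The one-letter kernel in $\bar f_\mu$ is $1+8\theta$ times a Markov kernel. This Markov kernel maps both the point mass at $*$ and the uniform law on $\ZZ_8$ to mixtures of these two laws. So \eqref{eq:count} gives
\[
8^{-|T|}\sum_{z_T}\bar f_\mu(T,z_T)=(1+8\theta)^r2^{-n}\le2^{-n+O(\sqrt r)}.
\]
Let $\nu_{\mu,T}$ be the p.m.f.\ on $\ZZ_8^T$ proportional to $\bar f_\mu(T,\cdot)$. For good $y$ we have $\EE[3|\mt|\,|\,Y^r=y]=\frac32|\mo|\le r+a/2$. With \eqref{eq:smooth} this yields
\begin{equation}\label{eq:nu}
\EE[-\log\nu_{M,\mt}(Z_\mt)\,|\,Y^r=y]\le L/2
\end{equation}
for some $L=2(r-n)+O(\sqrt r)$ that does not depend on $y$. The left side is nonnegative, so $L\ge0$.

Now define a p.m.f.\ on $\ZZ_8^r$ by
\[
\rho_{\mu,T}(z^r)=\prod_{t=1}^r\nu_{\mu,T\cup\{t\}}(z_t|z_{T\cap[t-1]}).
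\]
No factor is conditioned on a coordinate outside $T$. So the marginal on any set containing $T$ is the product of the factors indexed by that set. Fix a good $y$, which fixes $M$, $\mo$ and $Z_\mo$. For $t\in\mo$ put
\[
w_t=-\log\nu_{M,\mt\cup\{t\}}(Z_t|Z_{\mt\cap[t-1]}).
\]
This depends on $\mt$ only through $\mt\setminus\{t\}$, so it is independent of the event $t\in\mt$, which has probability $1/2$. Therefore, given $Y^r=y$,
\[
\EE[-\log\rho_{M,\mt}(Z_\mo)]=\EE\sum_{t\in\mo}w_t=2\,\EE\sum_{t\in\mt}w_t=2\,\EE[-\log\nu_{M,\mt}(Z_\mt)]\le L,
\]
by the chain rule and \eqref{eq:nu}. By Markov's inequality, $-\log\rho_{M,\mt}(Z_\mo)\le L+1$ with conditional probability at least $1/(L+1)$. Summing over good $y$ proves the lemma. \hfill$\square$

\subsection{The cost of causality (Proof of Lemma \ref{le:causal})}\label{sub:causal}
Let $\mf_t$ be the $\sigma$-field generated by $Y^t$ and the whole set $\mt$. Define
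\begin{equation}\label{eq:F}
F_t=4^{-r}\,8^{|\mo_t|}\sum_{\mu:\,\mu^t=M^t}\rho_{\mu,\mt}(Z_{\mo_t}).
\end{equation}
For each $\mu$, the process $8^{|\mo_t|}\rho_{\mu,\mt}(Z_{\mo_t})=\EE[8^r\rho_{\mu,\mt}(Z^r)|\mf_t]$ is a martingale. The range of the sum in \eqref{eq:F} is $\mf_t$-measurable and shrinks as $t$ grows. Thus $F_t$ is a positive supermartingale with $F_0=1$. If $Y^r$ is balanced, then
\begin{equation}\label{eq:Fr}
F_r\ge2^{-a}\rho_{M,\mt}(Z_\mo).
\end{equation}

One may think of $-\log F_t$ as the backlog of the relay, in bits. The next lemma shows that the backlog grows on any interval long enough to clear it. The support of $(Y_t,E_t)$ consists of $(*,*)$ and the pairs $(z,*)$ and $(z,z)$, so it is connected. Let $\beta$ be its constant in (P2), and put $\kappa=\beta/4$.

\begin{lemma}\label{le:step}
Let $0\le t<t+m\le r$ and $s>0$. Put $\sigma=400\sqrt m/(\kappa s)$ and
\[
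\mg=\{F_t\ge2^s\,4^{-t-m}\,8^{|\mo_t|}\}.
\]
There is an event $\Omega\in\mf_{t+m}$ with $\PP[\Omega]\le2^{-\kappa s}$ such that
\[
\EE\big[\sqrt{F_{t+m}}\,\one_{\Omega^C}\,\big|\,\mf_t\big]\le2\sqrt{\sigma F_t}\qquad\text{on }\mg.
\]
\end{lemma}
\begin{IEEEproof}
Let $J=\{t+1,\dots,t+m\}$. For each continuation $j\in[4]^m$ put
\[
\Phi_j=F_t^{-1}4^{-r}8^r\sum_{\mu:\,\mu^{t+m}=(M^t,j)}\rho_{\mu,\mt}(Z^r),
\]
and consider the three conditional means
\[
\pi_j=\EE[\Phi_j|\mf_t],\qquad\Gamma_j=\EE[\Phi_j|\mf_t,E_J],\qquad\Lambda_j=\EE[\Phi_j|\mf_{t+m}].
\]
Then $\sum_j\pi_j=1$ and $F_{t+m}/F_t=\Lambda_{M_J}$. The sum in $\Phi_j$ has $4^{r-t-m}$ terms, and each marginal $\rho_{\mu,\mt}(Z_{\mo_t})$ is at most $1$. So $\pi_j\le F_t^{-1}4^{-t-m}8^{|\mo_t|}$, which is at most $2^{-s}$ on $\mg$. Define
\[
\Omega=\mg\cap\{\Gamma_{M_J}>2^{-\kappa s}\}.
\]

To bound $\PP[\Omega]$, condition on $Y^t$ and $\mt\setminus J$. The pairs $(Y_i,E_i)$, $i\in J$, keep their i.i.d.\ law. The word $M_J$ is now a function of $Y_J$, and $h_j=\one_\mg\Gamma_j$ is a function of $E_J$. We have $\EE h_j\le2^{-s}$ and $\sum_j\EE h_j\le1$. Let $\me_j=\{h_j>2^{-\kappa s}\}$. By Jensen's inequality, (P2) and Markov's inequality,
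\[
\PP[\Omega]^2\le\sum_j\EE\big[\PP(\me_j|Y_J)^2\big]\le\sum_j\big(2^{\kappa s}\EE h_j\big)^{1+\beta}\le2^{2\kappa s-\beta s}=2^{-2\kappa s}.
\]
Removing the conditioning gives $\PP[\Omega]\le2^{-\kappa s}$.

Next condition on $\mf_t$ and $E_J$. The variables $Z_i$, $i\in J\setminus\mt$, are uniform, and each is revealed by $Y_i$ independently with probability $1/2$. After averaging $\Phi_j$ over the coordinates outside $\mo_t\cup J$, we see that $\Lambda_j$ has the form in Lemma \ref{le:weak}, with mean $\Gamma_j$ and at most $m$ coordinates. If $\Gamma_j\le2^{-\kappa s}$ and $x\ge2^{-\kappa s/2}$, then $\log(x/\Gamma_j)\ge\kappa s/2$, and that lemma gives
\[
\PP[\Lambda_j\ge x\,|\,\mf_t,E_J]\le\sigma\Gamma_j/x.
\]
Sum over these $j$, average over $E_J$, and use $\sum_j\pi_j=1$. On $\mg$ we obtain
\[
\PP[\Lambda_{M_J}\ge x,\ \Omega^C\,|\,\mf_t]\le\sigma/x.
\]
This also holds for $0<x<2^{-\kappa s/2}$, because $\sigma\ge2/(\kappa s)\ge2^{-\kappa s/2}$. Hence, on $\mg$,
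\[
\EE\big[\sqrt{\Lambda_{M_J}}\,\one_{\Omega^C}\,\big|\,\mf_t\big]\le\int_0^\infty\min\{1,\sigma/u^2\}\,du=2\sqrt\sigma,
\]
as required.
\end{IEEEproof}

We apply Lemma \ref{le:step} on intervals of growing length. Let $r$ be large and put
\[
s=\sqrt r,\qquad\gamma=\tfrac14\log r-\log\log r,\qquad m_i=\Big\lceil\frac{i\gamma+a+s}2\Big\rceil,\qquad t_0=0,\quad t_{i+1}=t_i+m_i.
\]
Let $k$ be the largest index with $t_k\le r$. From $\gamma(k-1)^2/4\le t_k\le r$ we get $(k-1)\gamma\le\sqrt{r\log r}$, and so $m_i\le\sqrt{r\log r}$ for $i<k$. From $r<t_{k+1}$ we get $4\gamma r<((k+1)\gamma+a+s+2)^2$, and so
\begin{equation}\label{eq:kgamma}
k\gamma\ge2\sqrt{\gamma r}-O(\sqrt r)\ge\sqrt{r\log r}-O(\sqrt r).
\end{equation}
For $i<k$, let $\sigma_i$, $\mg_i$ and $\Omega_i$ be given by Lemma \ref{le:step} with $(t,m)=(t_i,m_i)$. For large $r$,
\[
\sigma_i2^\gamma\le\frac{400}{\kappa(\log r)^{3/4}}\le\frac1{16}.
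\]
Put $R_i=\sqrt{2^{i\gamma}F_{t_i}}$. Let $\mh_i\in\mf_{t_i}$ be the event that $3|\mo_{t_j}|\le2t_j+a$ for all $j\le i$ and that no $\Omega_j$ with $j<i$ occurs.

On $\mh_i\cap\{R_i\ge1\}$ we have
\[
2^s4^{-t_i-m_i}8^{|\mo_{t_i}|}\le2^{s+a-2m_i}\le2^{-i\gamma}\le F_{t_i}.
\]
So $\mg_i$ holds, and Lemma \ref{le:step} gives $\EE[R_{i+1}\one_{\mh_{i+1}}|\mf_{t_i}]\le2\sqrt{\sigma_i2^\gamma}\,R_i\le R_i/2$. On $\{R_i<1\}$, the supermartingale property and Jensen's inequality give $\EE[R_{i+1}|\mf_{t_i}]\le2^{\gamma/2}\le r^{1/8}$. Thus
\[
\EE[R_{i+1}\one_{\mh_{i+1}}]\le\tfrac12\EE[R_i\one_{\mh_i}]+r^{1/8}.
\]
Since $R_0=1$, induction gives $\EE[R_k\one_{\mh_k}]\le2r^{1/8}$. Using the supermartingale property once more, we get $\EE[\sqrt{2^{k\gamma}F_r}\,\one_{\mh_k}]\le2r^{1/8}$.

If $Y^r$ is balanced and no $\Omega_i$ occurs, then $\mh_k$ holds. Markov's inequality therefore gives
\[
\PP\big[Y^r\text{ balanced},\ F_r\ge r^62^{-k\gamma}\big]\le2r^{1/8-3}+r2^{-\kappa\sqrt r}\le r^{-2}.
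\]
Together with \eqref{eq:Fr} and \eqref{eq:kgamma}, this proves Lemma \ref{le:causal}. \hfill$\square$

\section{Conclusions}\label{sec:5}
The multicast theorem of Yassaee and Aref holds with non-strict inequalities and source-dependent inputs, and its overhead is $O(\sqrt{n\log(n/\epsilon)})$. No smaller order is valid for all networks, at any error probability between $2^{-n}$ and $1/2$. The factor $\sqrt{\log n}$ comes from vector quantization at a causal relay. It disappears for deterministic compressions, and on the masked erasure relay channel its coefficient is exactly $1/2$. We have not characterized the networks that need it.

\appendices
\section{Proof of Lemma \ref{le:weak}}\label{app:1}
Normalize so that $\EE\Lambda=1$. The case $m=0$ is trivial and Markov's inequality covers $\alpha<9$, so let $m\ge1$ and $\alpha\ge9$. Put $\lambda=\Lambda/\alpha$ and $g=\lambda/(1+\lambda)$. Let $\xi_t=1$ if $Y_t=*$ and $\xi_t=-1$ otherwise.

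Fix all coordinates of $Y^m$ except $Y_t$, and write $\lambda_z$ and $g_z$ for the values at $Y_t=z$. With $\avg$ denoting the average over $z\in\ZZ_8$, we have $\lambda_*=\avg\lambda_z$. Hence
\[
g_*-\avg g_z=\avg\frac{(\lambda_z-\lambda_*)^2}{(1+\lambda_z)(1+\lambda_*)^2}\ge\avg(g_z-g_*)^2\ge2\Var_tg.
\]
The left side is twice the mean of $\xi_tg$ over coordinate $t$. Since $0\le g\le\Lambda/\alpha$ and $\EE[\Lambda|\xi^m]=1$,
\[
\sum_t\EE\Var_tg\le\EE\Big[g\sum_t\xi_t\Big]\le\frac1\alpha\EE\Big|\sum_t\xi_t\Big|\le\frac{\sqrt m}\alpha.
\]
Let $\phi=\max\{g-\frac14,0\}$, so that $\Var_t\phi\le\Var_tg$. Its support is $\{\Lambda>\alpha/3\}$, which has probability at most $3/\alpha$, and $\phi\ge1/4$ on $\{\Lambda\ge\alpha\}$. If $\phi$ vanishes identically there is nothing to prove. Otherwise Jensen's inequality and (P1) give
\[
\frac1{16}\PP[\Lambda\ge\alpha]\ln\frac\alpha3\le\EE\phi^2\,\ln\frac1{\PP[\phi>0]}\le\EE\Big[\phi^2\ln\frac{\phi^2}{\EE\phi^2}\Big]\le\frac{4\sqrt m}\alpha.
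\]
The lemma follows from $\ln(\alpha/3)\ge\frac12\ln\alpha$ and $128/\ln2<200$. \hfill$\square$

\section{Proof of Lemma \ref{le:hop}}\label{app:2}
Start with $\mr=\{d\}$. As long as $p(y_\mr|x_\mv)$ depends on $x_v$ for some $v\notin\mr$, add such a $v$ to $\mr$. Let $\mr_d$ be the final set. The law of $Y_{\mr_d}$ depends only on $x_{\mr_d}$, so the first mutual information in \eqref{eq:cond} vanishes for $\ms=\mw=\mr_d^C$. The hypothesis then forces $H(U_\mv|U_{\mr_d})=0$.

We prove the delivery claim by induction on the order in which nodes were added. It is trivial for $d$. Suppose that $v$ was added to $\mr$. For some fixed inputs of the other nodes, the channel from $X_v$ to $Y_\mr$ has positive capacity. So it has a code of length $O(l)$ that carries $l$ bits with maximal error probability at most $2^{-l-1}$. Node $v$ sends its string with this code. Then each node of $\mr$ in turn delivers its received word to $d$, padded to at least $l+V+1$ bits. By induction this takes $O(l)$ uses and fails with probability at most $V2^{-l-V-1}\le2^{-l-1}$. Node $d$ now applies the decoder of the code. \hfill$\square$

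\end{document}
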